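# Two-Thirds Law of Branching and the Sharp Limit of Refractority in the Nonautonomous Phaser Generator

Claude

*Autonomous unpublished manuscript*

The rate equations of a periodically modulated acoustic quantum generator (phaser), which are also those of a class B laser, are studied analytically. An asymptotically exact formula is proved for the number of coexisting stable primary branches of stimulated emission (SE). It holds uniformly in the pumping level. When maximized over a wide class of weak modulations, this number equals a universal constant times $|D_n|^{-2/3}$, where $D_n$ is the normalized dissipativity. An explicit ceiling is also proved for the refractority time of all motions, regular or chaotic, and it is shown to be sharp under a simple inequality. The ceiling accounts for the refractority times of 5 and 12 modulation periods found earlier in computer experiments.

Amplification of microwave phonons by inverted paramagnetic centers has been known since the early 1960s [1]. In a resonator of high Q-factor such a medium becomes a generator whose field relaxes much faster than its inversion, as in a class B laser. Periodic modulation of these lasers produces coexisting subharmonic regimes and chaos [2], [3].

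Makovetskii [4] investigated these effects in a ruby phaser and in its rate-equation model. He found that the number of coexisting SE states first grows with the pumping parameter $A$ and, in the model, later declines. He related this to the normalized dissipativity $D_n$, whose modulus is least at $A=2$. He also observed long refractority, that is, absence of SE pulses over many modulation periods. The link between $D_n$ and the number of states remained qualitative, and no formula was given for the longest refractority time.

Individual branches are well understood. Their thresholds, and pulse-to-pulse maps describing them, were derived by asymptotic methods in [3], [5] - [7]. For the closely related epidemic equations, the coexistence of arbitrarily many stable subharmonics was proved in [8]. Growth of the number of attractors with decreasing damping was studied for model maps in [9], [10]; in the kicked rotor the number of period-one attractors is inversely proportional to the damping. To our knowledge, these works give neither an asymptotic count of the stable branches of the rate equations nor a sharp refractority bound valid for every solution. A count requires estimates that are uniform in the order of the subharmonic, together with a proof that no branch has been missed.

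The present paper supplies both results. We borrow the division of the motion into pulses and dark intervals from [3], [6], [7], the Toda-type energy from [11], and the giant-pulse integral from [12]. The energy balance is in the spirit of Melnikov's method [13]. All estimates are proved below, and no simulations are used.

We consider the model of [4] for the SE intensity $J>0$ and the inversion $0<n<A$:

$$\frac{dJ}{d\tau}=BJ(n-c),\qquad \frac{dn}{d\tau}=A-n-nJ,\qquad c=1+k\cos\theta,\quad \theta=\varphi+\omega\tau. \tag{1}$$

Time is measured in units of the longitudinal relaxation time, and $T_m=2\pi/\omega$ is the modulation period. The controlling parameters (CP) are the pumping $A>1$, the ratio of relaxation times $B$, the modulation depth $0<k<1$ and the frequency $\omega$. We put $a=A-1$ and use the expression $D_n=-A/(2\sqrt{aB})$, which is formula (21) of [4].

A *dark interval* is a maximal interval on which $J<a/2$. A *primary cycle of order $M$* is a solution of period $MT_m$ with exactly one dark interval per period, this interval occupying at least half of the period. Cycles differing by a time shift are identified. Let $N$ be the number of orders $M$ for which an asymptotically stable primary cycle exists at the given CP.

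The branching is governed by the combinations

$$N_0=\frac{\omega}{\pi}\sqrt{\frac{3k}{Aa}},\qquad K=\frac{k\omega}{a},\qquad z=\frac{\pi\omega}{B}\sqrt{\frac{A}{3ka}},\qquad \lambda=\sqrt{\frac{3kA}{a}}=\frac{3K}{\pi N_0}, \tag{2}$$

and by the functions

$$S(u)=\frac{u}{\sinh u},\qquad F(q)=S^2(z/q)-q^4,\qquad \sigma(z,K)=\operatorname{mes}\{q>0:\ 0<F(q)<K^{-2}\}. \tag{3}$$

Here mes denotes length. Since $S(u)<6/u^2$, we have $F<0$ and $\sigma=0$ for $z\ge\sqrt6$.

To describe refractority, let $R$ be the infimum of the numbers $T\ge0$ such that every solution of (1) has only finitely many dark intervals longer than $T$ in forward time. A solution of the free equation $n'=A-n$ whose mean over a time $T$ equals 1 runs from $n_-(T)$ to $n_+(T)$, where

$$n_-(T)=A-\frac{aT}{1-e^{-T}},\qquad n_+(T)=A-\frac{aT}{e^{T}-1}. \tag{4}$$

Let $\ell(T)=aT/\ln(n_+/n_-)$ be the logarithmic mean of these two values. Their arithmetic mean $m=A-(aT/2)\coth(T/2)$ decreases with $T$, and

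$$\frac1\ell=\int_0^{1/2}\frac{2m\,ds}{m^2-a^2T^2s^2}.$$

Hence $\ell$ decreases strictly from 1 to 0 while $n_-$ falls from 1 to 0. This defines a unique time $T_*(A,k)$ by

$$\ell(T_*)=1-k. \tag{5}$$

Our results are the following three statements.

1. *Branching law.* Let $N_0\to\infty$ and $\lambda\to0$. Then, uniformly in the CP and in particular in $A>1$,
$$N=N_0\,[\sigma(z,K)+o(1)]. \tag{6}$$
In more detail, fix $q_0,\eta>0$, let $N_0$ be large and $\lambda$ small, and let $q=M/N_0\ge q_0$. There is no primary cycle of order $M$ if $F(q)\le-\eta$, and there are exactly two if $F(q)\ge\eta$. One of the two is a saddle. The other is asymptotically stable if $K^2F(q)\le1-\eta$, and has a multiplier below $-1$ if $K^2F(q)\ge1+\eta$.

2. *Two-thirds law.* Fix any $K_0>0$. Let $N_{\max}$ be the largest value of $N$ over all $k,\omega$ with $\lambda\le1/8$ and $K\le K_0$. As $D_n\to0$, uniformly in $A>1$,
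$$N_{\max}=[\Gamma(K_0)+o(1)]\,|D_n|^{-2/3}=[\Gamma(K_0)+o(1)]\left[\frac{4(A-1)B}{A^2}\right]^{1/3}. \tag{7}$$
Here $\Gamma(K_0)>0$ is the supremum, over $z>0$ and $K\le K_0$, of
$$\gamma(z,K)=\left(\frac{3K\sqrt z}{2\pi^2}\right)^{2/3}\sigma(z,K).$$
It tends to a finite limit as $K_0\to\infty$.

3. *Limit of refractority.* Fix $A>1$ and $0<k<1$. If $B\to\infty$ and $\omega\to\infty$ in any manner, then $\limsup R\le T_*$. If in addition $\omega/B\to0$ and
$$n_+(T_*)-1>\kappa k,\qquad \kappa=\max_{u>0}\left(-\frac{\sin u}{u}\right)=0.217\ldots, \tag{8}$$
then $R\to T_*$.

We begin with statement 1. Put $\mu=\sqrt{3ka/A}$, $\varepsilon=A/(3kB)$, $\beta=z/\pi$, and change variables by

$$n=e^{\mu w},\qquad J=av/\varepsilon,\qquad t=B\mu\tau.$$

System (1) becomes exactly

$$\dot v=v\left[g(w)-\frac\lambda3\cos\theta\right],\qquad \dot w=-v+\varepsilon[1-\lambda f(w)],\qquad \theta=\varphi+\beta t, \tag{9}$$

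where $g=(e^{\mu w}-1)/\mu$ and $f=(1-e^{-\mu w})/\mu$. The parameters satisfy

$$\mu<\lambda,\qquad \lambda\mu=3k,\qquad \varepsilon=\frac{z}{\pi^2N_0},\qquad K=\frac{\beta\lambda}{3\varepsilon}. \tag{10}$$

For real $w$ we have $f\le w\le g$, $g-f=\mu fg$ and $fg\ge w^2$. For bounded complex $w$, both $f$ and $g$ equal $w+O(\lambda)$. Darkness means $v<\varepsilon/2$, and a cycle of order $M$ has period $2q/\varepsilon$, where $q=M/N_0$. With $x=\ln v$, the energy

$$E=\int_0^w g(s)\,ds+v-\varepsilon x-\frac{\varepsilon\lambda}{3\beta}\sin\theta$$

obeys the exact balance

$$\dot E=-\frac\lambda3\,v\cos\theta-\varepsilon\lambda fg. \tag{11}$$

Let us first bound an arbitrary primary cycle, assuming only $\lambda\le1/8$. Angular brackets denote the period average, and $C$ denotes constants independent of the CP. From (9), $\langle g\rangle=0$. Hence $\langle f\rangle=-\mu\langle fg\rangle$ and $\langle v\rangle=\varepsilon(1+3k\langle fg\rangle)$. From (11),

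$$3\varepsilon\langle fg\rangle=-\langle v\cos\theta\rangle\le\langle v\rangle. \tag{12}$$

Since $k<\lambda^2/3$, this gives $\langle w^2\rangle\le\langle fg\rangle\le1/[3(1-k)]<1/2$.

On the dark interval, $\dot w\ge\varepsilon(1/2-\lambda w)\ge\varepsilon/4$ whenever $w\le2$. Put $r_0=\min(2,q/16)$. The dark time spent in $|w|\le r_0$ is at most $8r_0/\varepsilon$, which is at most a quarter of the period. Thus $|w|>r_0$ for at least a quarter of the period, and $\langle w^2\rangle\ge r_0^2/4$. Consequently $q<23$ and $\langle w^2\rangle\ge q^2/1024$.

Next, $\langle|f|\rangle\le\langle|w|\rangle+\mu\langle fg\rangle<1$. The total variation of $w$ over a period is therefore at most $(2q/\varepsilon)(\langle v\rangle+\varepsilon+\varepsilon\lambda)\le C$. Since $\langle g\rangle=0$, the function $w$ vanishes somewhere, and so it is bounded. Integration by parts now gives $|\langle v\cos\theta\rangle|=\beta^{-1}|\langle\dot v\sin\theta\rangle|\le C\varepsilon/z$. Inserting this in (12), we conclude that every primary cycle satisfies

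$$|w|\le C,\qquad q\le C\min(1,z^{-1/2}). \tag{13}$$

It suffices to prove statement 1 along sequences of CP for which $z$ and $K$ have limits in $[0,\infty]$. If $z\to\infty$, the statement follows from (13). From now on in this proof $z$ is bounded, so $\varepsilon\to0$ by (10).

We next describe a single pulse. Let $q$ lie in a compact subinterval of $(0,\infty)$, and allow complex $p,\varphi$ in the domain

$$|p-q|\le q/4,\qquad |\operatorname{Im}\varphi|\le1. \tag{14}$$

We claim that the solution of (9) with $v(0)=p^2/2$, $w(0)=0$ exists for real $|t|\le q/\varepsilon$ and satisfies, uniformly,

$$w=\varepsilon t-p\tanh\frac{pt}2+o(1),\qquad v=\frac{p^2}{2}\operatorname{sech}^2\frac{pt}{2}+o(1),\qquad |v|\le Ce^{-q|t|/8}. \tag{15}$$

On a fixed interval $|t|\le L$ this follows from continuous dependence on parameters, because the limiting system is $\dot v=vw$, $\dot w=-v$. For $t\ge L$ put $r=w+p-\varepsilon t$, and suppose that $|r|\le q/16$ on $[L,t]$. The mean of $\operatorname{Re}(\dot v/v)$ over $[L,t]$ is then at most

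$$-\frac{3q}{4}+\frac q2+\frac q{16}+o(1)<-\frac q8.$$

Hence $|v(t)|\le|v(L)|e^{-q(t-L)/8}$. Since $\dot r=-v-\varepsilon\lambda f$, we obtain

$$|r(t)|\le|r(L)|+8|v(L)|/q+O(\lambda)\le Ce^{-3qL/4}+o(1).$$

For large $L$ the right side is below $q/32$, so the supposition persists up to $t=q/\varepsilon$. Negative times are treated in the same way. As $L$ is arbitrarily large, (15) follows.

For real data, $v>\varepsilon/2$ on $|t|\le L$, and $v$ decreases with $|t|$ on $L\le|t|\le\varepsilon^{-1/2}$. Beyond that range $v<\varepsilon/2$ by (15). The solution therefore has exactly one bright (non-dark) interval in $|t|\le q/\varepsilon$, of length $O(\ln(1/\varepsilon))$.

Let us show that every primary cycle with $q\ge q_0$ is among these solutions. By (13), $\dot w\ge\varepsilon/3$ on its dark interval, whose length is at least $q/\varepsilon$. The mean of $w$ over that interval is $O(\lambda)$, because $v$ has equal values at its ends. Thus at the end of darkness $w=w_1\ge q/6-O(\lambda)$ and $v=\varepsilon/2$.

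The quantity $I=v+w^2/2$ satisfies $\dot I=O(\lambda)v+O(\varepsilon)$, and $v=-\dot w+O(\varepsilon)$. Hence $I=w_1^2/2+o(1)$ during the next time $\varepsilon^{-1/2}$. While $w\ge w_1/2$, the intensity $v$ grows at an exponential rate at least $w_1/3$. Since $v\le I$, this stage lasts $O(\ln(1/\varepsilon))$. Afterwards $v\ge w_1^2/4$ as long as $0\le w\le w_1/2$, so $w$ reaches zero in a bounded time. Take this instant as $t=0$. Then $v(0)=p^2/2$, with $p=w_1+o(1)$ bounded above and away from zero.

Now apply (15) with $4p/3$ in place of $q$. The function $w$ has zeros at $t=\pm(p+o(1))/\varepsilon$, in the two dark intervals adjacent to the pulse. Since $w$ increases strictly in darkness, these zeros are exactly one period apart. Hence $p=q+o(1)$, as required.

Periodicity is expressed by two matching conditions. Let $\Delta$ denote the value at $t=q/\varepsilon$ minus the value at $t=-q/\varepsilon$, with $q=M/N_0$. Set

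$$\Delta_1=\tfrac12\Delta w,\qquad \Delta_2=-\frac{3}{2\lambda}\Delta E=\frac12\int v\cos\theta\,dt+\frac{3\varepsilon}{2}\int fg\,dt,$$

where the integrals are over $|t|\le q/\varepsilon$. The phases at the two ends differ by $2\pi M$, and $v-\varepsilon\ln v$ is monotone for $v<\varepsilon$. Real zeros of $(\Delta_1,\Delta_2)$ therefore give periodic solutions, and these are primary cycles by the description of the pulse. We use (15), dominated convergence and the integral $\int_{-\infty}^\infty\operatorname{sech}^2s\,\cos(2us/\pi)\,ds=2S(u)$ to get

$$\Delta_1=q-p+o(1),\qquad \Delta_2=p\,S(z/p)\cos\varphi+p^3+(q-p)^3+o(1). \tag{16}$$

Both functions are holomorphic in the interior of (14). By Cauchy's inequalities, (16) also holds after differentiation in $p$ and $\varphi$ for real data with $|p-q|\le q/8$.

The leading terms vanish exactly when $p=q$ and $\cos\varphi=-q^2/S(z/q)$. For $F(q)\le-\eta$ there is no real solution. For $F(q)\ge\eta$ there are two, modulo $2\pi$, and both are nondegenerate. In that case $(\Delta_1,\Delta_2)$ has exactly two real zeros, and at them

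$$\frac{\partial(\Delta_1,\Delta_2)}{\partial(p,\varphi)}=qS(z/q)\sin\varphi+o(1)=\pm q\sqrt{F(q)}+o(1). \tag{17}$$

This Jacobian determines the stability. Let $U(t)$, with $U(0)$ the identity, be the fundamental matrix along the cycle in the variables $Z=(x,w)$, and put $W=\Delta U$. Since $x(0)=\ln(p^2/2)$, we have $\partial_p\Delta Z=W(2/p,0)^{\mathsf T}$. A shift of the time origin by $h$ replaces the data by $Z(h)$, $\varphi+\beta h$ and preserves $\Delta Z=0$. Hence $\partial_\varphi\Delta Z=-W\dot Z(0)/\beta$. With $\dot w(0)=\varepsilon-p^2/2$, this yields

$$\frac{\partial(\Delta x,\Delta w)}{\partial(p,\varphi)}=\frac p\beta\,(1+o(1))\det W.$$

At the cycle, $d\Delta E=(v-\varepsilon)\,d\Delta x+g\,d\Delta w$, where $v$ and $g$ are taken at the endpoints. There $v=o(\varepsilon)$ by (15). Using (10), we find

$$\frac{\partial(\Delta_1,\Delta_2)}{\partial(p,\varphi)}=-\frac{p}{4K}\,(1+o(1))\det W. \tag{18}$$

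The divergence of the flow in the variables $Z$ is $-\varepsilon\lambda e^{-\mu w}$. Therefore $\det U(-q/\varepsilon)=1+O(\lambda)$, and the multipliers $\rho_1,\rho_2$ satisfy $0<\rho_1\rho_2<1$ and $\rho_1\rho_2=1-O(\lambda)$. Moreover $\det W=(1-\rho_1)(1-\rho_2)\det U(-q/\varepsilon)$. Comparison of (17) and (18) gives

$$\Pi\equiv(1-\rho_1)(1-\rho_2)=\mp4K\sqrt{F(q)}\,(1+o(1)). \tag{19}$$

The error here is relative, so (19) is valid for arbitrarily small or large $K$. If $\Pi<0$, the cycle is a saddle. If $0<\Pi<2(1+\rho_1\rho_2)$, both multipliers lie inside the unit circle. If $\Pi>2(1+\rho_1\rho_2)$, one of them is below $-1$. Since $2(1+\rho_1\rho_2)\to4$, the detailed part of statement 1 is proved.

To count the branches, note that $F$ is analytic and nonconstant in $q>0$ for each $z\ge0$. It takes any given value only finitely often on $[q_0,23]$. Thus the orders left undecided above make up a fraction of $N_0$ that tends to zero with $\eta$. The orders with $q<q_0$ number at most $q_0N_0$. Letting $\eta$ and then $q_0$ tend to zero, we obtain (6).

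We turn to statement 2. The definitions (2) give the identity

$$N_0|D_n|^{2/3}=\left(\frac{3K\sqrt z}{2\pi^2}\right)^{2/3}. \tag{20}$$

Consider admissible CP with $D_n\to0$, and pass to a subsequence on which $z$ and $K$ have limits. If $z\to\infty$, then (13) gives $N|D_n|^{2/3}\le CK_0^{2/3}z^{-1/6}\to0$. If $K\sqrt z\to0$, the same conclusion follows from $N\le23N_0$. In the remaining case $z$ and $K$ have finite positive limits. Then $N_0\to\infty$ and $\lambda\to0$, so (6) gives $N|D_n|^{2/3}=\gamma(z,K)+o(1)$.

Conversely, at given $A$ and $B$, any prescribed pair $(z,K)$ is realized by a choice of $k$ and $\omega$. This choice is admissible for $K\le K_0$ and small $D_n$. This proves (7). The constant is positive because $\sigma>0$ for small $z$.

It remains to show that $\gamma$ is bounded. Put $u=z/q$, $b=Kz^2$ and $\psi(u)=2\ln[u^3/(z^2\sinh u)]$. Then

$$\gamma=\left(\frac{3b}{2\pi^2}\right)^{2/3}\int_{\{0<\psi<\ln(1+u^4/b^2)\}}\frac{du}{u^2}.$$

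We have $\psi''\le-4/u^2$ everywhere and $\psi'\le-1/2$ for $u\ge4$. Divide the half-line into intervals $[u_j,2u_j]$ with $u_j=2^j$. By the concavity bound, the part of such an interval where $0<\psi<y$ has length at most $Cu_j\sqrt y$. Its contribution to the integral is therefore at most $C\min(1/u_j,\,u_j/b)$, and the sum over $j$ is at most $Cb^{-1/2}$.

For $u_j\ge4$, the slope bound also limits the contribution to $2u_j^{-2}\ln(1+16u_j^4/b^2)$. These terms sum to at most $C/b$, as do the terms $Cu_j/b$ with $u_j<4$. Thus $\gamma\le C\min(b^{1/6},b^{-1/3})$, which completes the proof of statement 2.

Statement 3 concerns finite modulation depth, so we return to the variables of (1). Constants may now depend on $A$ and $k$. Introduce

$$X=\frac{\ln J}{B}+\frac k\omega\sin\theta,\qquad G(n)=n-(1-k)\ln n,\qquad P=\frac JB+G(n).$$

Direct differentiation gives

$$X'=n-1,\qquad \left(\frac JB+n\right)'=A-n-cJ,\qquad P'=-(c-1+k)J+\left(1-\frac{1-k}{n}\right)(A-n)\le A. \tag{21}$$

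For $B\ge1/(1-k)$, the second relation shows that eventually $J/B+n\le A+1$. From then on, the integral of $J$ over any unit interval is bounded independently of $B$ and $\omega$. In darkness,

$$n'\ge A-(1+a/2)\,n. \tag{22}$$

Hence $n$ exceeds a fixed number greater than 1 after a bounded time. Since $X'=n-1$, and $X=o(1)$ whenever $J=a/2$, the dark intervals have uniformly bounded lengths.

Suppose that $R\to\bar R>T_*$ along a sequence with $B,\omega\to\infty$. Choose solutions and shift time so that a dark interval of length $\bar R+o(1)$ begins at $\tau=0$. We take the shifts large enough that, on windows expanding to the whole axis, the preceding bounds hold and all dark intervals have length at most $\bar R+o(1)$.

The functions $X$ are uniformly Lipschitz, and the functions $n-A\tau$ decrease. By the Arzelà–Ascoli and Helly theorems, along a subsequence $X\to\bar X$ locally uniformly and $n\to\bar n$ pointwise. The limit $\bar n$ has one-sided limits everywhere. Also $\bar X\le0$, because $J\le(A+1)B$, and $\bar X'=\bar n-1$ almost everywhere.

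On a component of $\{\bar X<0\}$, the intensity tends to zero locally uniformly. Such a component thus has length $T\le\bar R$, and on it $\bar n'=A-\bar n$. Since $\bar X$ vanishes at both ends, $\bar n$ rises from $n_-(T)$ to $n_+(T)$. Almost everywhere on $\{\bar X=0\}$ we have $\bar n=1$. Since $n_+$ is increasing and $\bar X\le0=\bar X(0)$, it follows that

$$1\le\bar n(-0)\le n_+(\bar R). \tag{23}$$

On $(0,\bar R)$, the limit $\bar n$ is Lipschitz and obeys (22). So $\bar n-1$ has at most one zero, at which it passes from negative to positive values. As $\bar X(0)=\bar X(\bar R)=0$, this whole interval is a component of $\{\bar X<0\}$. Hence $\bar n(+0)=n_-(\bar R)$.

Finally, $J/B\to0$ locally in $L^1$, and thus almost everywhere along a further subsequence. Passing to the limit in $P'\le A$, with $G(0)=+\infty$, we get $G(\bar n(+0))\le G(\bar n(-0))$. The function $G$ increases for $n\ge1$, so (23) gives

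$$G(n_-(\bar R))\le G(n_+(\bar R)).$$

This says that $n_-(\bar R)>0$ and $\ell(\bar R)\ge1-k$, which contradicts $\bar R>T_*$. The upper bound is proved.

To show that the ceiling is reached, assume (8) and $\omega/B\to0$. Fix $\bar T<T_*$ close to $T_*$, and choose $M$ so that $T=MT_m\to\bar T$. Let $(n_1,n_2)$ range over a small closed disc centered at $(n_+(\bar T),n_-(\bar T))$. Denote by $c_0$ the logarithmic mean of $n_1$ and $n_2$, and put $\varphi=\arccos[(c_0-1)/k]$. This is possible because $c_0$ is slightly above $1-k$, and then $\varphi$ is close to $\pi$. By (8) and the inequality $n_-(T_*)<\ell(T_*)$, we can arrange that throughout the disc

$$n_2<1-k,\qquad n_1-1>k(\kappa+|\pi-\varphi|). \tag{24}$$

Take the initial data

$$n(0)=c_0,\qquad J(0)=B\,[\,n_1-c_0-c_0\ln(n_1/c_0)\,].$$

On bounded intervals of the fast time $s=B\tau$, the pair $j=J/B$, $n$ converges to a solution of $dj/ds=j(n-c_0)$, $dn/ds=-nj$. This system conserves $j+n-c_0\ln n$. Its solution therefore runs from $(0,n_1)$ to $(0,n_2)$, approaching both ends exponentially.

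Define the free solution $n^f$ as $A-(A-n_2)e^{-\tau}$ for $\tau>0$ and as $A-(A-n_1)e^{-\tau}$ for $\tau<0$. There is a number $\delta>0$ such that, for each fixed $L$ and sufficiently far along the sequence,

$$\int_{\pm L/B}^{\tau}(n^f-c)\,d\tau'\le-2\delta\,(|\tau|-L/B),\qquad L/B\le\pm\tau\le T/2. \tag{25}$$

For small positive $\tau$, this follows from the first inequality in (24). For small negative $\tau$, it follows from the second, because the mean of $\cos\theta$ over any interval ending at $\varphi+o(1)$ is at most $\kappa+|\pi-\varphi|+o(1)$. For $|\tau|$ bounded away from zero, the cosine contributes $O(1/\omega)$ to the integral. In that range $\int_0^\tau(n^f-1)\,d\tau'$ is strictly negative at the center of the disc, and hence throughout a small enough disc.

As long as $|n-n^f|\le\delta$, inequality (25) gives $J(\tau)\le J(\pm L/B)\,e^{-\delta(B|\tau|-L)}$. The equation $(n-n^f)'=-(n-n^f)-nJ$ then yields

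$$|n-n^f|\le C\left(|n-n^f|+\frac{J}{\delta B}\right)\bigg|_{\tau=\pm L/B}.$$

The right side is arbitrarily small for large $L$, so the assumption $|n-n^f|\le\delta$ persists up to $|\tau|=T/2$. It follows that the differences of $n$ and of $X$ between $\tau=T/2$ and $\tau=-T/2$ converge, uniformly on the disc, to

$$n^f(\bar T/2)-n^f(-\bar T/2),\qquad \int_{-\bar T/2}^{\bar T/2}(n^f-1)\,d\tau. \tag{26}$$

The map (26) is affine in $(n_1,n_2)$. It vanishes at the center of the disc and has determinant $-2\sinh(\bar T/2)\ne0$. By Brouwer's theorem, the exact differences also vanish at some point of the disc. The resulting $T$-periodic solution has a dark interval of length $T-O(B^{-1}\ln B)$ in every period. Thus $\liminf R\ge\bar T$, and letting $\bar T\to T_*$ completes the proof of statement 3.

We now compare these results with the findings of [4]. The leading term of (7) is greatest at $A=2$, where it equals $\Gamma(K_0)B^{1/3}$. It behaves as $[(A-1)B]^{1/3}$ near the generation threshold and as $(B/A)^{1/3}$ at strong pumping. The three pumping regions distinguished in [4] are thus described by one formula. For orientation, at $z=1$ the function $F$ is positive for $0.163<q<0.907$, approximately, and its maximum is about $0.30$. Hence $\gamma(1,1.8)\approx0.31$, and the leading term gives about seven stable branches at $A=2$, $B=10^4$.

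The optimum $A=2$ presupposes that the modulation is retuned at each pumping level. If $k$ and $\omega$ are held fixed and the pulses are short ($z\to0$), the leading term of (6) is

$$N\simeq\frac\omega\pi\sqrt{\frac{3k}{A(A-1)}}\left[1-\left(1-\frac{(A-1)^2}{k^2\omega^2}\right)_+^{1/4}\right], \tag{27}$$

where $y_+=\max(y,0)$. This expression rises with $A$ up to $A=1+k\omega$ and falls afterwards. On the rising side, stronger pumping returns period-doubled branches to stability. On the falling side, it removes the highest branches. So the rise and fall of branching occurs at fixed modulation too, but its maximum is then not tied to $A=2$.

Equation (5) contains neither $B$ nor $\omega$ and has no adjustable constant. For $A-1=1/30$ and $\omega=10$, its elementary evaluation gives $T_*/T_m\approx4.9$ at $k=0.024$ and $T_*/T_m\approx12.1$ at $k=0.1$. Condition (8) holds in both cases. The longest refractority times computed in [4] for these CP were $5T_m$ and $12T_m$.

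For $A=30$ and $\omega=290$, the formula gives $2.1$ at $k=0.18$ and $2.9$ at $k=0.44$, against the reported values 2 and 3. Since the law is asymptotic, small excesses over $T_*$ at finite $B$ and $\omega$ are possible. As $k\to0$, expansion of (5) gives $T_*/T_m\sim N_0$, in agreement with the highest order of branch in statement 1 at $z\to0$.

In conclusion, the normalized dissipativity determines the largest number of stable primary branches through the power law (7), and the longest refractority is determined by pumping and modulation depth through (5). These results have definite limits. The count concerns primary cycles, so it is only a lower bound for the number of all attractors. The maximum in (7) is taken over $\lambda\le1/8$ and $K\le K_0$, with $K_0$ arbitrary but fixed. No convergence rates are claimed, and sharpness of the ceiling is left open when (8) fails. The crises discussed in [4] are not analyzed here, but statement 3 shows that, asymptotically, no sequence of them can extend the refractority time beyond $T_*$.

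[1] E.B. Tucker, Phys. Rev. Lett. **6**, 547 (1961).

[2] F.T. Arecchi, R. Meucci, G. Puccioni, J. Tredicce, Phys. Rev. Lett. **49**, 1217 (1982).

[3] I.I. Matorin, A.S. Pikovskii, Ya.I. Khanin, Kvantovaya Elektronika **11**, 2096 (1984).

[4] D.N. Makovetskii, *Nonlinear Dynamics of the Phonon Stimulated Emission in Microwave Solid-State Resonator of the Nonautonomous Phaser Generator*, arXiv:0704.0123 (2007).

[5] T. Erneux, S.M. Baer, P. Mandel, Phys. Rev. A **35**, 1165 (1987).

[6] T. Erneux, I.B. Schwartz, NRL Memorandum Report 6787 (1991); I.B. Schwartz, T. Erneux, SIAM J. Appl. Math. **54**, 1083 (1994).

[7] E.V. Grigorieva, S.A. Kashchenko, Differ. Equ. **31**, 12 (1995); *Asymptotic Representation of Relaxation Oscillations in Lasers* (Springer, 2017).

[8] H.L. Smith, J. Math. Biol. **17**, 179 (1983); I.B. Schwartz, H.L. Smith, J. Math. Biol. **18**, 233 (1983).

[9] U. Feudel, C. Grebogi, B.R. Hunt, J.A. Yorke, Phys. Rev. E **54**, 71 (1996).

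[10] C.S. Rodrigues, A.P.S. de Moura, C. Grebogi, Phys. Rev. E **80**, 026205 (2009); arXiv:0808.3954.

[11] G.L. Oppo, A. Politi, Z. Phys. B **59**, 111 (1985).

[12] W.G. Wagner, B.A. Lengyel, J. Appl. Phys. **34**, 2040 (1963).

[13] V.K. Melnikov, Trans. Moscow Math. Soc. **12**, 1 (1963).
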